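\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,float}
\usepackage{hyperref}

\newcommand\R{\mathbb R}
\newcommand\bbT{\mathbb T}
\newcommand\fg{\mathfrak g}
\newcommand\ff{\mathfrak f}
\newcommand\fk{\mathfrak k}
\newcommand\fp{\mathfrak p}
\newcommand\fn{\mathfrak n}
\newcommand\fsl{\mathfrak{sl}}
\newcommand\fso{\mathfrak{so}}
\newcommand\cD{\mathcal D}
\newcommand\cH{\mathcal H}
\newcommand\cW{\mathcal W}
\newcommand\sg{\mathsf g}
\newcommand\sE{\mathsf E}
\newcommand\sF{\mathsf F}
\newcommand\sZ{\mathsf Z}
\newcommand\sH{\mathsf H}
\newcommand\sN{\mathsf N}
\newcommand\sU{\mathsf U}
\newcommand\sS{\mathsf S}
\newcommand\sP{\mathsf P}
\newcommand\be{\mathbf e}
\newcommand\bn{\mathbf n}
\newcommand\ar[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\diag}{diag}

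\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Multiply-transitive $G_2$-symmetric twistor distributions]
{A short classification of multiply-transitive conformal structures with $G_2$-symmetric twistor distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nurowski, Sagerschnig and The classified the 4D split-conformal structures whose twistor distribution has $\mathrm G_2$-symmetry and whose conformal symmetries act multiply-transitively on twistor space. We give a short proof of their theorem. The symmetry algebra has a normal form inside $\mathrm{Lie}(\mathrm G_2)$ that exhibits a binary quadratic form, and the classification divides according to its rank. The argument takes place over $\R$, so no classification of real forms is needed. The metrics, their symmetry algebras and their Petrov types are all obtained by hand.
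\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When two round spheres of different radii roll on each other without slipping or twisting, the allowed velocities form a $(2,3,5)$-distribution. For radii in the ratio $1:3$, its symmetry algebra is the split real form $\fg$ of the exceptional Lie algebra of type $\mathrm G_2$, see \cite{BM2009}. An and Nurowski \cite{AN2014} placed this example in a twistorial setting. Over an oriented conformal $4$-manifold $(M,[\sg])$ of signature $(2,2)$, the self-dual (SD) totally null $2$-planes form a circle bundle
\[
\pi:\bbT^+\to M .
\]
Its total space carries the line field $\ell=\ker\pi_*$ and a rank two {\sl twistor distribution} $\cD$. For a product of two surfaces, $\cD$ is the rolling distribution. An and Nurowski asked when $\cD$ has symmetry algebra $\fg$.

Nurowski, Sagerschnig and The \cite{NST2024} answered this under a homogeneity assumption. They call $(\ell,\cD)$ the {\sl twistor XXO-structure} of $[\sg]$. It is {\sl multiply-transitive} if its symmetry algebra is transitive with non-zero isotropy. All our statements are local: the hypotheses are imposed near one point of $\bbT^+$, and symmetry algebras consist of germs. Since $(\ell,\cD)$ depends only on the null cones, $\sg$ and $-\sg$ define the same conformal structure.

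\begin{theorem}[\cite{NST2024}]\label{T:main}
A 4D split-conformal structure has multiply-transitive twistor XXO-structure and $\mathrm G_2$-symmetric twistor distribution if and only if it is locally equivalent to a suitably oriented entry of Table \ref{F:main}. The entries are pairwise inequivalent, and they have the stated Petrov types and conformal symmetry algebras.
\end{theorem}

\begin{table}[H]
\footnotesize
\[
\renewcommand\arraystretch{1.5}
\begin{array}{|l|c|c|c|}\hline
\text{Label}&\text{Metric}&\text{Petrov type}&\text{Symmetry algebra}\\ \hline\hline
\mathsf{M9}&dx\,du+dy\,dv+x^2dv^2&\mathsf{N.O}&\fp_1\\ \hline
\mathsf{M8.1}&2(v+ux-y)^{-2}\bigl(u\,dv\,dx-dv\,dy-(v-y)\,du\,dx-x\,du\,dy\bigr)&\mathsf D^+.\mathsf O&\fsl(3,\R)\\ \hline
\mathsf{M8.2}&\begin{array}{c}(2u+x^2+y^2)^{-2}\bigl(du^2+dv^2+2\,dv\,(x\,dy-y\,dx)\\
{}+2\,du\,(x\,dx+y\,dy)-2u(dx^2+dy^2)\bigr),\quad 2u+x^2+y^2>0\end{array}&\mathsf D^-.\mathsf O&\mathfrak{su}(1,2)\\ \hline
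\mathsf{M7}&\begin{array}{c}9(2\epsilon r^2+4rx+y^2-1)\,du^2+12\epsilon(ry+2x)\,du\,dv-12\epsilon\,du\,dx\\
{}+(12r^2-6y-10\epsilon)\,dv^2+6\,dv\,dy,\qquad r\ge0,\ \epsilon=\pm1\end{array}&
\begin{array}{c}\mathsf{N.O}\text{ if }\epsilon r^2=\frac43\\ \mathsf{N.N}\text{ otherwise}\end{array}&\R^2\ltimes\mathfrak{heis}_5\\ \hline
\begin{array}{@{}l@{}}\mathsf{M6S.1}\\ \mathsf{M6S.2}\\ \mathsf{M6S.3}\end{array}&
\begin{array}{c}\dfrac{dx^2+\epsilon\,dy^2}{(1+\kappa(x^2+\epsilon y^2))^2}-\dfrac{du^2+\epsilon\,dv^2}{(1+9\kappa(u^2+\epsilon v^2))^2},\\[2mm]
(\kappa,\epsilon)=(1,-1),\ (-1,1),\ (1,1)\text{ respectively}\end{array}&
\begin{array}{c}\mathsf D^+.\mathsf D^+\\ \mathsf D^-.\mathsf D^-\\ \mathsf D^-.\mathsf D^-\end{array}&
\begin{array}{@{}c@{}}\fsl(2,\R)\times\fsl(2,\R)\\ \fsl(2,\R)\times\fsl(2,\R)\\ \fso(3)\times\fso(3)\end{array}\\ \hline
\mathsf{M6N}&(dx-u\,dy)(dv+2e^{2v}dy)+du\,dy&\mathsf{III.O}&\mathfrak{aff}(2)\\ \hline
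\end{array}
\]
\caption{The classification. Here $\fp_1\subset\fg$ is the parabolic subalgebra $\fp$ of Section \ref{S:G2}. In \cite{NST2024}, the members of $\mathsf{M7}$ are called $\mathsf{M7_a}$ (where $\mathsf a^2=\epsilon r^2\ne0$) and $\mathsf{M7}_0^\pm$.}
\label{F:main}
\end{table}

The proof in \cite{NST2024} embeds the symmetry algebra $\ff$ in $\fg$ and complexifies. It runs through the subalgebras of $\mathfrak{gl}(2,\mathbb C)$ that could be the graded isotropy and finds the filtered deformations for each, with separate arguments for several special eigenvalue ratios. Real forms are then found by classifying anti-involutions, and the new metrics by integrating structure equations. The details of these last two steps are not printed there.

We keep the embedding $\ff\subset\fg$, but normalize it once, before looking at the isotropy (Lemma \ref{L:normal}). This leaves only a $\mathrm{GL}(2,\R)$-freedom, and it produces a binary quadratic form $Q$ that the isotropy must annihilate. Rank $0$ gives $\mathsf{M9}$ and $\mathsf{M8}$, rank $1$ gives $\mathsf{M7}$ and $\mathsf{M6N}$, and the three signatures in rank $2$ give the three models $\mathsf{M6S}$.

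The idea of reducing to $\mathrm{GL}(2,\R)$ and branching on such a quadratic form is due to \cite[Appendix B]{NST2024}. It is outlined there in terms of Cartan's equivalence method, with flatness of $\cD$ imposed afterwards in each branch and the uniqueness of $\mathsf{M6N}$ referred back to the main proof. Making the reduction inside $\fg$ builds flatness in from the start, and that uniqueness comes down to two polynomial equations. Our normal form is an algebraic version of a Weyl structure and its Rho tensor \cite[Chapter 5]{CS2009}; see \cite{CSa2009} for the relation between transverse line fields and partial connections. No result of \cite{NST2024} is used below.

\section{Geometric structures}

\subsection{The Lie algebra $\fg$ and the flat $(2,3,5)$-distribution}\label{S:G2}

Let $V=\R^2$, with an area form $\ar\cdot\cdot$ and a basis $\be,\bn$ such that $\ar\be\bn=1$. In this basis, put
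\[
\sH=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\sU=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
\sN=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\]
Define $x\odot y\in\fsl(V)$ by $(x\odot y)z=\ar xz y+\ar yz x$. Then $\be\odot\be=2\sU$, $\be\odot\bn=-\sH$ and $\bn\odot\bn=-2\sN$. For $Q\in\fsl(V)$, the form $\ar x{Qy}$ is symmetric, $Q^2=-\det Q$, and $x\odot Qy-y\odot Qx=2\ar xyQ$.

A pair of orthogonal roots gives the standard decomposition
\[
\fg=\spn(\sE,\sZ,\sF)\oplus\fsl(V)\oplus(S^3\R^2\otimes V).
\]
The first two summands commute, $[\sE,\sF]=\sZ$, and $\sZ$ is the grading element of $\fg=\fg_{-3}\oplus\dots\oplus\fg_3$, where
\[
\fg_{-2}=\R\sF,\qquad \fg_0=\R\sZ\oplus\fsl(V),\qquad \fg_2=\R\sE,\qquad \fg_j=\{x_j:x\in V\}\quad(j=\pm1,\pm3).
\]
We have $[A,x_j]=(Ax)_j$ for $A\in\fsl(V)$. The other brackets that do not vanish by degree are
\begin{equation}\label{E:g2}
\begin{aligned}
{}[\sF,x_{-1}]&=x_{-3},& [\sF,x_1]&=x_{-1},& [\sF,x_3]&=x_1,\\
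[\sE,x_{-3}]&=3x_{-1},& [\sE,x_{-1}]&=4x_1,& [\sE,x_1]&=3x_3,\\
[x_{-1},y_{-1}]&=8\ar xy\sF,& [x_{-1},y_1]&=\ar xy\sZ+3\,x\odot y,& [x_1,y_1]&=-2\ar xy\sE,\\
[x_{-3},y_1]&=-6\ar xy\sF,\ & [x_{-3},y_3]&=-3\ar xy\sZ-3\,x\odot y,\ & [x_{-1},y_3]&=2\ar xy\sE.
\end{aligned}
\end{equation}
(Equivariance fixes the last two rows up to one factor for each copy of $\fsl_2$. The Jacobi identity for $x_{-1},y_{-1},z_1$ fixes their ratio, and the remaining factor is absorbed in the area form.)

Let $\fp=\fg_0\oplus\fg_+$ and $G=\operatorname{Aut}(\fg)$, and let $P=G_0\ltimes\exp\fg_+$ be the stabilizer of $\fp$. Here $G_0\cong\mathrm{GL}(V)$, where $A$ acts by $x_j\mapsto(\det A)^{-(j+1)/2}(Ax)_j$. The subspace $\fg_{-1}$ defines a $G$-invariant $(2,3,5)$-distribution on $G/P$, the {\sl flat model}. On the open cell $\exp\fg_-$, it is the left-invariant distribution given by $\fg_{-1}$.

We use the following classical facts \cite{Car1910}, \cite[\S1.5.2, \S4.3.2]{CS2009}. A $(2,3,5)$-distribution has symmetry algebra $\fg$ if and only if it is locally equivalent to the flat model. All germs of automorphisms of the flat model come from $G$, and all germs of infinitesimal symmetries come from $\fg$.

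\subsection{The circle twistor bundle}

We recall the construction from \cite{AN2014}. At a SD null plane $\Pi\in\bbT^+$, put $\cH_\Pi=\pi_*^{-1}(\Pi)$. The twistor distribution is the unique rank two subbundle $\cD\subset\cH$ with $[\cD,\cD]\subset\cH$, and $\cH=\ell\oplus\cD$.

Write $\fso(2,2)=\fsl_2^+\oplus\fsl_2^-$, where $\fsl_2^-$ fixes every SD null plane. The halves $\cW^\pm$ of the Weyl tensor are binary quartics for $\fsl_2^\pm$, and $\cD$ is $(2,3,5)$ exactly away from the roots of $\cW^+$. The Petrov type lists the root types of $\cW^+$ and $\cW^-$, in that order. We will meet $\mathsf O$ (zero), $\mathsf N$ (a quadruple root), $\mathsf{III}$ (a triple and a simple root), and $\mathsf D^+$, $\mathsf D^-$ (two real, respectively non-real, double roots).

\begin{lemma}\label{L:twistor}\leavevmode
\begin{enumerate}
\item The local equivalences of twistor XXO-structures are the lifts of the orientation-preserving local conformal maps. In particular, $[\sg]$ and $(\ell,\cD)$ have the same symmetry algebra.
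\item Let $\cD$ be any $(2,3,5)$-distribution, let $[\cD,\cD]=\ell\oplus\cD$, and let $\pi$ be the projection to a local leaf space $M$ of $\ell$. If all the planes $\pi_*\cD_p$ are totally null for a conformal structure on $M$, then $(\ell,\cD)$ is locally its twistor XXO-structure, for a suitable orientation.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An equivalence preserves $\ell$, so it descends to the base. It preserves $\cH$, so on an arc of each fibre it agrees with the action of the descended map on planes. An arc of SD null planes sweeps out an open part of the null cone. Hence the descended map is conformal and preserves orientation. The converse is clear.

(2) Choose the orientation for which these planes are SD. The map $p\mapsto\pi_*\cD_p\in\bbT^+$ covers the identity of $M$. It is immersive on fibres because $[\ell,\cD]\not\subset\ell\oplus\cD$. So it is a local diffeomorphism taking $\ell$ to $\ker\pi_*$ and $\ell\oplus\cD$ to $\cH$. By uniqueness, it takes $\cD$ to the twistor distribution.
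\end{proof}

\section{Abstract classification}

\subsection{Lie-theoretic models and their normal form}

Let $\cD$ be the flat model and $o\in G/P$ the base point.

\begin{defn}
A {\sl model} is a subalgebra $\ff\subset\fg$ with $\ff+\fp=\fg$, together with a line $\ell_o\subset\fg/\fp$ that is complementary to $\cD_o$ in $[\cD,\cD]_o$ and invariant under $\ff^0:=\ff\cap\fp$. This line extends uniquely to an $\ff$-invariant line field $\ell$ near $o$. The model is {\sl admissible} if $\ff^0\neq0$, the pair $(\ell,\cD)$ is locally a twistor XXO-structure, and $\ff$ is its full symmetry algebra.
\end{defn}

By Section \ref{S:G2}, the germs of XXO-structures in Theorem \ref{T:main} correspond to the $P$-conjugacy classes of admissible models.

Suppose that $\ell_o$ is spanned by $\sF$. Since $[y_1,\sF]=-y_{-1}$, elements of $\ff^0$ then have no $\fg_1$-component. So the $\fg_1$-component of an element of $\ff$ depends only on its $\fg_-$-component. When the latter is $x_{-1}+s\sF$, write the former as $(Qx+sv)_1$, with $Q\in\operatorname{End}V$ and $v\in V$. We call a model {\sl normal} if
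\[
\ell_o\text{ is spanned by }\sF,\qquad \tr Q=0,\qquad v=0 .
\]

\begin{lemma}\label{L:normal}
Every model is $P$-conjugate to a normal one. An element of $P$ takes a normal model to a normal model if and only if it lies in $G_0$. A normal model has $\ff^0\subset\fg_0$.
\end{lemma}

\begin{proof}
The group $\exp\fg_+$ is transitive on the possible lines $\ell_o$, and the line spanned by $\sF$ has stabilizer $\exp(\fg_2\oplus\fg_3)$. Conjugation by $\exp(t\sE+y_3)$ changes $(Q,v)$ to $(Q+4t,\,v-y)$. So exactly one element of $\exp\fg_+$ makes a given model normal. Since $G_0$ preserves normality, the first two claims follow. Finally, $\exp\ff^0$ preserves the model, so it lies in $G_0$.
\end{proof}

From now on all models are normal. Then
\begin{equation}\label{E:graph}
\ff=\ff^0\oplus\{\hat\xi+\Gamma(\xi):\xi\in\fg_-\},\qquad \hat\xi:=\xi+\sP(\xi),
\end{equation}
for linear maps $\Gamma:\fg_-\to\fg_0$ and $\sP:\fg_-\to\fg_+$. Both $\sP$ and $\Gamma\bmod\ff^0$ are uniquely determined and $\ff^0$-equivariant. We write
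\begin{equation}\label{E:hat}
\begin{aligned}
\hat x_{-1}&=x_{-1}+(Qx)_1+\alpha(x)\sE+(Bx)_3,&\qquad \Gamma_x&=\Gamma(x_{-1}),\\
\hat\sF&\in\sF+\mu\sE+\fg_3,& \Lambda&=\Gamma(\sF),\\
\hat x_{-3}&\in x_{-3}+(Cx)_1+\fg_2+\fg_3,& \Delta_x&=\Gamma(x_{-3}).
\end{aligned}
\end{equation}
A dot will denote the action of $\fg_0$ on $\sP\in\fg_-^*\otimes\fg_+$ and on its components. Thus $\fsl(V)$ acts in the natural way, and $\sZ$ acts on $Q,\alpha,B,C$ by the factors $2,3,4,4$. Under $G_0$, $\ar x{Qx}$ transforms as a quadratic form on $V$. We set
\[
Q':=\Lambda\cdot Q .
\]
Two observations will be used repeatedly.
\begin{itemize}
\item[(G)] As $\fg_{-1}$ generates $\fg_-$, the algebra $\ff$ is generated by $\ff^0$ and the elements $\hat x_{-1}+\Gamma_x$.
\item[(M)] A larger model with the same $\ell_o$ defines the same line field, and it is normal with the same $\sP$. So an admissible model lies in no larger normal model. Also, if $\ff^0$ is the whole annihilator of $(Q,B)$ in $\fg_0$, then $\ff$ is the full symmetry algebra of $(\ell,\cD)$.
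\end{itemize}

\subsection{Descent to a conformal structure}

Put $L=\hat\sF+\Lambda$. The algebra $\ff$ acts transitively on the leaf space of $\ell$, with isotropy $\fk=\ff^0\oplus\R L$. We identify $\ff/\fk$ with $\fg_{-1}\oplus\fg_{-3}$ by taking components.

\begin{lemma}\label{L:descent}
The pair $(\ell,\cD)$ is locally a twistor XXO-structure if and only if $C+\frac12Q'$ is a scalar. The conformal structure is then the $\ff$-invariant one given on $\ff/\fk$ by the quadratic form
\begin{equation}\label{E:metric}
\sg(x_{-1}+y_{-3})=2\ar xy+\ar y{Qy}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{L:twistor}, we need a metric $\sg$ on $\ff/\fk$ that is $\fk$-invariant up to scale and makes $\fg_{-1}$ totally null. By \eqref{E:g2} and \eqref{E:hat}, $L$ acts on $\ff/\fk$ by
\[
x_{-1}\mapsto[\Lambda,x_{-1}]+(Qx)_{-1}+x_{-3},\qquad x_{-3}\mapsto[\Lambda,x_{-3}]+(Cx+3\mu x)_{-1}.
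\]
Consider the condition $\sg(L\,\cdot,\cdot)+\sg(\cdot,L\,\cdot)=\lambda\sg$. On $(x_{-1},y_{-1})$, it says that $\sg(x_{-1},y_{-3})$ is skew in $x,y$, so we may scale it to $\ar xy$. On $(x_{-1},y_{-3})$, it says that $\sg(x_{-3},y_{-3})=\ar x{Qy}$ and that $\lambda$ is $-4$ times the $\sZ$-coefficient of $\Lambda$. On $(x_{-3},x_{-3})$, it then reads $\ar x{(Q'+2C)x}=0$. Finally, $\ff^0$ preserves \eqref{E:metric} up to scale because it annihilates $Q$.
\end{proof}

\subsection{Closure relations}

We now record some consequences of $[\ff,\ff]\subset\ff$. Congruences are modulo $\ff^0$.

\begin{lemma}\label{L:closure}
For an admissible model, put $b=\frac12\tr B$ and $\sigma=\frac12\bigl((\Gamma_\be\cdot\alpha)(\bn)-(\Gamma_\bn\cdot\alpha)(\be)\bigr)$. Then
\begin{align}
4\alpha(\be)\bn-4\alpha(\bn)\be&=(\Gamma_\bn\cdot Q)\be-(\Gamma_\be\cdot Q)\bn,\label{E:alpha}\\
8\Lambda&\equiv6Q+[\Gamma_\be,\Gamma_\bn]-\Gamma\bigl([\Gamma_\be,\bn_{-1}]-[\Gamma_\bn,\be_{-1}]\bigr),\label{E:Lambda}\\
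\Delta_x&\equiv[\Lambda,\Gamma_x]-\alpha(x)\sZ-\Gamma_{Qx}-\Gamma\bigl([\Lambda,x_{-1}]-[\Gamma_x,\sF]\bigr),\label{E:Delta}\\
B&=b-\tfrac32Q',\qquad C=3b+\sigma-\tfrac12Q'.\label{E:BC}
\end{align}
Moreover, these quantities satisfy the two constraints
\begin{gather}
(\Gamma_x\cdot C)y-(\Delta_y\cdot Q)x-3\alpha(x)Qy\in\R x,\label{E:con1}\\
\begin{aligned}
&3(4b+\sigma)\,x\odot x-6\,x\odot Q'x-5\ar x{Q'x}\sZ+[\Gamma_x,\Delta_x]\\
&\qquad\qquad\equiv6\ar x{Qx}\Lambda+3\alpha(x)\Gamma_x+\Gamma\bigl([\Gamma_x,x_{-3}]-[\Delta_x,x_{-1}]\bigr).
\end{aligned}\label{E:con0}
\end{gather}
\end{lemma}

\begin{proof}
For $\xi,\eta\in\fg_-$, decompose $[\hat\xi,\hat\eta]=\tau_-+\tau_0+\tau_+$ along $\fg_-\oplus\fg_0\oplus\fg_+$. The bracket of $\hat\xi+\Gamma(\xi)$ and $\hat\eta+\Gamma(\eta)$ lies in \eqref{E:graph} exactly when
\begin{align*}
\tau_0+[\Gamma(\xi),\Gamma(\eta)]&\equiv\Gamma\bigl(\tau_-+[\Gamma(\xi),\eta]-[\Gamma(\eta),\xi]\bigr),\\
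\tau_++(\Gamma(\xi)\cdot\sP)(\eta)-(\Gamma(\eta)\cdot\sP)(\xi)&=\sP(\tau_-).
\end{align*}
From \eqref{E:g2} and \eqref{E:hat} we read off the following components.
\[
\renewcommand\arraystretch{1.3}
\begin{array}{|c|c|c|c|}\hline
(\xi,\eta)&\tau_-&\tau_0&\tau_1\\ \hline\hline
(\be_{-1},\bn_{-1})&8\sF&6Q&4\alpha(\be)\bn_1-4\alpha(\bn)\be_1\\ \hline
(\sF,x_{-1})&x_{-3}+(Qx)_{-1}&-\alpha(x)\sZ&(Bx+4\mu x)_1\\ \hline
(x_{-1},y_{-3})&6\ar y{Qx}\sF+3\alpha(x)y_{-1}&
\begin{array}{c}(\ar x{Cy}+3\ar y{Bx})\sZ\\{}+3\,x\odot Cy+3\,y\odot Bx\end{array}&\text{a multiple of }x_1\\ \hline
\end{array}
\]
The first row gives \eqref{E:alpha} in degree $1$ and \eqref{E:Lambda} in degree $0$. In that row $\tau_2=2(\tr B-\det Q)\sE$, so degree $2$ gives $4\mu=2b-\det Q+\sigma$. The second row gives \eqref{E:Delta} in degree $0$ and $B+4\mu+Q'=C+Q^2$ in degree $1$. Hence $C=B+Q'+2b+\sigma$, and Lemma \ref{L:descent} yields \eqref{E:BC}. The third row gives \eqref{E:con1} in degree $1$. In degree $0$, taking $y=x$ and using \eqref{E:BC}, it gives \eqref{E:con0}.
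\end{proof}

\subsection{Real classification}

The algebras in the next statement are defined in the course of its proof.

\begin{theorem}\label{T:abstract}
Up to $P$-conjugacy, the admissible models are:
\begin{enumerate}
\item the algebras $\ff_b$ of \eqref{E:fb}, for $b\in\{0,1,-1\}$;
\item the algebras $\ff_Q$ of \eqref{E:fQ}, one for each signature of a non-degenerate form $\ar x{Qx}$;
\item the algebras $\ff_{k,q}$ of \eqref{E:fkq} with $q\ne0$, where $(k,q)$ is determined exactly up to the scalings $(k,q)\mapsto(k/s,q/s^2)$, $s\in\R^\times$;
\item at most one further model, which has dimension $6$.
\end{enumerate}
\end{theorem}

\subsubsection{\framebox{$Q=0$}}

By \eqref{E:alpha} and \eqref{E:BC}, we have $\alpha=0$, $B=b$ and $C=3b$. Taking $x,y$ independent in \eqref{E:con1} gives $\Gamma_x\cdot B=0$. So $\ff^0$ and all $\Gamma_x$ lie in the annihilator $\mathfrak a$ of $B$, which is $\fg_0$ if $b=0$ and $\fsl(V)$ otherwise. The elements $X_x=x_{-1}+bx_3$, $Y_x=x_{-3}+3bx_1$ and $L=\sF+\frac b2\sE$ satisfy
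\begin{equation}\label{E:br0}
\begin{gathered}
{}[L,X_x]=Y_x,\qquad[L,Y_x]=\tfrac92bX_x,\\
[X_x,X_y]=8\ar xyL,\qquad[X_x,Y_y]=12b\,x\odot y,\qquad[Y_x,Y_y]=-36b\ar xyL.
\end{gathered}
\end{equation}
Therefore
\begin{equation}\label{E:fb}
\ff_b=\mathfrak a\oplus\R L\oplus\{X_x+Y_y:x,y\in V\}
\end{equation}
is a normal model. It is admissible by Lemma \ref{L:descent} and (M), and $\ff=\ff_b$ by (G) and (M). An element $A\in G_0$ divides $b$ by $(\det A)^2$, so only the sign of $b$ matters.

\subsubsection{\framebox{$Q$ of rank two}}

Write $Q^2=\delta\neq0$. The annihilator of $Q$ in $\fg_0$ is $\R Q$, so $\ff^0=\R Q$. Now $Q$ has eigenvalues $\pm\sqrt\delta$ on $V$, but $0$ and $\pm2\sqrt\delta$ on $\fg_0\oplus\fg_2$. By equivariance, $\alpha=0$ and we may take $\Gamma_x=\Delta_x=0$. By \eqref{E:Lambda} we may take $\Lambda=0$. Then \eqref{E:con0} says that $12b\,x\odot x\in\R Q$ for all $x$, so $B=b=0$.

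The elements $X_x=x_{-1}+(Qx)_1$, $Y_x=x_{-3}+\frac34\delta(Qx)_3$ and $L=\sF+\frac14\delta\sE$ satisfy
\begin{equation}\label{E:br2}
\begin{gathered}
{}[L,X_x]=Y_x+X_{Qx},\qquad[L,Y_x]=\tfrac34\delta X_x,\\
[X_x,X_y]=\ar xy(8L+6Q),\qquad[X_x,Y_y]=6\ar x{Qy}L,\qquad[Y_x,Y_y]=-\tfrac92\delta\ar xyQ.
\end{gathered}
\end{equation}
By (G), $\ff$ equals
\begin{equation}\label{E:fQ}
\ff_Q=\R Q\oplus\R L\oplus\{X_x+Y_y:x,y\in V\}.
\end{equation}
This model is admissible by Lemma \ref{L:descent} and (M). Up to $G_0$, it depends only on the signature of $\ar x{Qx}$.

\subsubsection{\framebox{$Q$ of rank one}}

We may assume that $Q=q\sN$ with $q\neq0$. Its annihilator is spanned by $\sN$ and $\sS:=\sZ+\sH$. Each $\sS+t\sN$ is conjugate to $\sS$ under $\exp(\R\sN)$. So we may assume that $\sS\in\ff^0$ or that $\ff^0=\R\sN$.

\smallskip
\emph{Suppose that $\sS\in\ff^0$.} The kernel of $\ad_\sS$ is $\spn(\be_{-1},\sZ,\sH,\bn_1)$. The negative eigenspaces of $\ad_\sS$ sum to the Heisenberg algebra $\fn=\spn(\sN,\bn_{-1},\sF,\be_{-3},\bn_{-3})$. Hence, for all $k,q\in\R$,
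\begin{equation}\label{E:fkq}
\ff_{k,q}=\spn(\sS,T)\ltimes\fn\cong\R^2\ltimes\mathfrak{heis}_5,\qquad T=\be_{-1}+k\sZ+q\bn_1,
\end{equation}
is a normal model, with $Q=q\sN$, $\Lambda=0$ and $C=0$. For $q\ne0$ it is admissible by Lemma \ref{L:descent} and (M).

On each of $\ff^0$ and $\ff/\ff^0\cong\fg_-$, the operator $\ad_\sS$ has a one-dimensional kernel and no positive eigenvalue. So $\ff\subset\ff_{k,q}$ for some $k$, and equality holds by (M). An element of $G_0$ relating two such algebras preserves $\ker Q=\R\bn$. It is therefore the product of an element of $\exp(\R\sN)$, which preserves $\ff_{k,q}$, and some $\diag(s,t)$, which acts by $(k,q)\mapsto(k/s,q/s^2)$.

\smallskip
\emph{Suppose that $\ff^0=\R\sN$.} Choose $\Gamma$ with values in $\spn(\sZ,\sH,\sU)$. Equivariance gives $\Gamma_\bn\equiv[\sN,\Gamma_\be]$, so
\[
\Gamma_\be=z\sZ+h\sH+8m\sU,\qquad\Gamma_\bn=-8m\sH
\]
for some $z,h,m\in\R$. Then
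\begin{gather*}
\Gamma_\be\cdot Q=2q(z-h)\sN+8mq\sH,\qquad\Gamma_\bn\cdot Q=16mq\sN,\\
[\Gamma_\be,\bn_{-1}]-[\Gamma_\bn,\be_{-1}]=16m\be_{-1}-(h+z)\bn_{-1}.
\end{gather*}
So \eqref{E:alpha} and \eqref{E:Lambda} give
\[
\alpha(\be)=6mq,\quad\alpha(\bn)=0,\qquad\Lambda=-m\bigl(2z\sZ+(3h+z)\sH\bigr),\qquad Q'=2m(3h-z)Q.
\]
Next, \eqref{E:Delta} gives
\begin{align*}
\Delta_\be&=[\Lambda,\Gamma_\be]-6mq\sZ-q\Gamma_\bn+m(3h-z)\Gamma_\be-2z\Lambda
=m\bigl(\tilde z\sZ+\tilde h\sH-24m(h+z)\sU\bigr),\\
\tilde z&=3z(h+z)-6q,\qquad\tilde h-\tilde z=(3h-z)(h+z)+14q.
\end{align*}

Now put $x=y=\be$ in the two constraints. Every term of \eqref{E:con0} other than $12b\,\be\odot\be=24b\sU$ is $m$ times a polynomial in $z,h,m,q$. So these four numbers determine $b$, and by \eqref{E:BC} and (G) they determine $\ff$. If $m=0$, then $\alpha=0$ and $B=0$, so $\ff$ is properly contained in $\ff_{z-h,q}$, contrary to (M). Hence $m\ne0$.

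The $\bn$-coefficient of \eqref{E:con1} divided by $2mq$, and the $\sZ$-coefficient of \eqref{E:con0} divided by $m$, give
\begin{align*}
0&=(3h-z)(h-2z)+(\tilde h-\tilde z)-9q,\\
-10q(3h-z)&=6qz+(h-3z)\tilde z-(\tilde h-\tilde z)z .
\end{align*}
These simplify to
\[
5q=-(3h-z)(2h-z),\qquad3qh=z^2(h+z).
\]
Eliminating $q$, we obtain
\[
(3h+z)(6h^2-7hz+5z^2)=0 .
\]
The second factor is positive definite, and $(h,z)\neq(0,0)$ because $q\ne0$. Thus $z=-3h\ne0$ and $q=-6h^2$. Finally, $\diag(s,t)$ acts by $(h,m)\mapsto(h/s,m/t)$, so we can arrange that $h=m=1$. There is therefore at most one such model, and Theorem \ref{T:abstract} is proved.\qed

\section{Conformal structures}

We now identify the conformal structures \eqref{E:metric} of these models with the entries of Table \ref{F:main}. In each case $\cW^+\ne0$, since $\cD$ is $(2,3,5)$, and the isotropy $\fk$ annihilates $\cW^\pm$.

\subsection{The symmetric spaces $\mathsf{M8}$ and $\mathsf{M6S}$}

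For $\ff_b$ with $b=\pm1$, and for $\ff_Q$, the relations \eqref{E:br0} and \eqref{E:br2} show that $(\ff,\fk)$ is a symmetric pair. The algebra $\fk$ preserves \eqref{E:metric} itself, so $\sg$ extends to a locally symmetric metric.

Consider $\ff_b$ with $b=\pm1$. On $\ff/\fk$, the operator $L$ is skew, commutes with $\fk$, and has square $\frac92b$. So $\sg$ is para-K\"ahler for $b=1$ and pseudo-K\"ahler for $b=-1$. If $R$ is the curvature tensor, then $R(\zeta,L\zeta,L\zeta,\zeta)$ is an $\fsl(V)$-invariant quartic in $\zeta=x_{-1}+y_{-3}$, hence a multiple of $\ar xy^2$. Thus the (para-)holomorphic sectional curvature is constant, and it is non-zero since $\cW^+\neq0$.

In a given signature, a pseudo- or para-K\"ahler metric of constant (para-)holomorphic sectional curvature is locally determined by that constant \cite{BR1982,GM1989}. Up to a constant factor, $\sg$ is therefore the Fubini--Study metric of $\mathrm{SL}(3,\R)/\mathrm{GL}(2,\R)$ (the dancing metric of \cite{BLN2018}) or of $\mathrm{SU}(1,2)/\mathrm U(1,1)$. These are the mixed Hessians of the potentials
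\[
\log|v+ux-y|\quad\text{in }(x,y),(u,v),\qquad\qquad\log(2u+x^2+y^2)\quad\text{in }x+iy,\ u+iv .
\]
Differentiating gives constant multiples of $\mathsf{M8.1}$ and $\mathsf{M8.2}$. Since $\dim\ff_b=8$, the symmetry algebras are $\fsl(3,\R)$ and $\mathfrak{su}(1,2)$.

The SD null planes are $\{sx_{-1}+tx_{-3}:x\in V\}$ for $[s:t]\in\R\mathbb P^1$. So $\fsl(V)=\fsl_2^-$, and $\cW^-=0$. The element $L\in\fsl_2^+$ is hyperbolic for $b=1$ and elliptic for $b=-1$, so $\cW^+$ has type $\mathsf D^+$ or $\mathsf D^-$ respectively.

\smallskip
Next consider $\ff_Q$. (For other Lie-algebraic derivations of the ratio that follows, see \cite{BM2009,The2022}.) Put
\[
A^1_x=Y_x-\tfrac12X_{Qx},\quad A^2_x=Y_x+\tfrac32X_{Qx},\qquad K_1=\tfrac34Q-\tfrac12L,\quad K_2=\tfrac14Q+\tfrac12L .
\]
By \eqref{E:br2}, elements with different indices commute, and
\[
[K_i,A^i_x]=A^i_{Qx},\qquad[A^1_x,A^1_y]=-8\delta\ar xyK_1,\qquad[A^2_x,A^2_y]=-72\delta\ar xyK_2 .
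\]
Moreover, $\sg(A^1_x+A^2_y)=2\ar x{Qx}-2\ar y{Qy}$. So $\sg=2(\sg_1-\sg_2)$ on a product of two surfaces, where each $\sg_i$ is modelled on $\ar x{Qx}$. The formula $R(X,Y)Z=-[[X,Y],Z]$ shows that their Gauss curvatures are $-8\delta$ and $-72\delta$, in the ratio $1:9$.

If $\ar x{Qx}$ is definite, then $\delta<0$. In the positive case the $\sg_i$ are spheres, and in the negative case the $-\sg_i$ are hyperbolic planes. In the indefinite case the $-\sg_i$ are Lorentzian of positive curvature. The two factors in Table \ref{F:main} have curvatures $4\kappa$ and $36\kappa$, so we obtain $\mathsf{M6S.3}$, $\mathsf{M6S.2}$ and $\mathsf{M6S.1}$, with the stated symmetry algebras.

Here $\fk$ is a Cartan subalgebra of $\fso(2,2)$, split if $\delta>0$ and compact if $\delta<0$. A reflection in one factor interchanges $\cW^+$ and $\cW^-$, so both are non-zero. The type is therefore $\mathsf D^+.\mathsf D^+$ if $\delta>0$ and $\mathsf D^-.\mathsf D^-$ if $\delta<0$.

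\subsection{The plane waves $\mathsf{M9}$ and $\mathsf{M7}$}

For $b=0$ we have $\ff_b=\fg_-\oplus\fg_0\cong\fp$, which contains the model $\ff_{0,0}$. So we can treat this case together with the family $\ff_{k,q}$.

In the simply connected group of $\ff_{k,q}$, let $\phi=\exp(uT)\exp(\zeta)$, where $\zeta=s\bn_{-1}+t\be_{-3}+w\bn_{-3}$ ranges over an abelian subalgebra. Then
\begin{gather*}
\phi^{-1}d\phi=\bigl(T+[T,\zeta]+\tfrac12[[T,\zeta],\zeta]\bigr)du+d\zeta,\\
[T,\zeta]=-k(s\bn_{-1}+3t\be_{-3}+3w\bn_{-3})+(8s+6qt)\sF+6qs\sN,\qquad[[T,\zeta],\zeta]=(8s^2+12qst)\bn_{-3}.
\end{gather*}
Inserting $\phi^{-1}d\phi$ in \eqref{E:metric} gives a metric on $\R^4$ that represents the conformal structure:
\begin{equation}\label{E:wave}
\begin{aligned}
\sg&=2\,du\,dw+(8s^2+12qst-6kw)\,du^2\\
&\qquad-2(ds-ks\,du)(dt-3kt\,du)+q(dt-3kt\,du)^2 .
\end{aligned}
\end{equation}
For $k=q=0$, this is $\mathsf{M9}$ after rescaling and renaming the coordinates. In general, put $s_1=s+\frac34(k^2+q)t$ and $w_1=w+3kst+\frac34k(k^2-q)t^2$. Then
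\begin{align*}
\sg&=2\,du\,dw_1-2\,ds_1\,dt+\tfrac12(3k^2+5q)\,dt^2-4ks_1\,du\,dt\\
&\qquad+\bigl(8s_1^2-6kw_1-\tfrac92q(k^2+q)t^2\bigr)du^2 .
\end{align*}
Each class in Theorem \ref{T:abstract}(3) contains exactly one pair $(k,q)=(\epsilon r,-\frac\epsilon2)$ with $r\ge0$ and $\epsilon=\pm1$. For this pair, the substitution
\[
t=8e^{-v},\qquad s_1=3ye^{-v},\qquad w_1=-48\epsilon xe^{-2v}
\]
turns $\sg$ into $8e^{-2v}$ times the metric $\mathsf{M7}$.

To find the Petrov type, put $\bar s=e^{-ku/2}(s-\frac q2t)$, $\bar t=e^{-5ku/2}t$ and $\bar w=e^{-3ku}(w+\frac k2st-\frac34kqt^2)$. This brings \eqref{E:wave} to Brinkmann form:
\begin{equation}\label{E:Brinkmann}
\begin{gathered}
e^{-3ku}\sg=2\,du\,d\bar w-2\,d\bar s\,d\bar t+\Phi\,du^2,\\
\Phi=8e^{-2ku}\bar s^2+(20q-\tfrac12k^2)\bar s\bar t+\rho\,e^{2ku}\bar t^2,\qquad\rho=q(8q+3k^2).
\end{gathered}
\end{equation}
As for any pp-wave, the curvature is given by the Hessian of $\Phi$ in $(\bar s,\bar t)$. The two halves of the Weyl tensor are non-zero constant multiples of $\Phi_{\bar s\bar s}(du\wedge d\bar s)^{\otimes2}$ and $\Phi_{\bar t\bar t}(du\wedge d\bar t)^{\otimes2}$. So the type is $\mathsf{N.N}$ if $\rho\ne0$ and $\mathsf{N.O}$ if $\rho=0$. The latter holds for $\mathsf{M9}$, and for $\mathsf{M7}$ exactly when $\epsilon r^2=\frac43$.

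\subsection{The model $\mathsf{M6N}$}

It suffices to show that this metric satisfies the hypotheses of Theorem \ref{T:main} and differs from those above, since Theorem \ref{T:abstract} leaves room for only one more model. Let
\[
\sg=(dx-u\,dy)\,\beta+du\,dy,\qquad\beta=dv+2e^{2v}dy .
\]
Consider the $1$-forms
\[
\omega^1=dx-(u+\xi)\,dy,\qquad\omega^2=du+\xi\beta,\qquad\omega^3=d\xi-\xi(dv+6e^{2v}dy).
\]
For each $\xi\in\R$, the plane $\ker(\omega^1,\omega^2)$ in $TM$ is totally null. Orient $M$ so that these planes are SD, and use $\xi$ as a fibre coordinate on $\bbT^+$. Since $d\omega^1=dy\wedge(\omega^2+\omega^3)$ and $d\omega^2=\omega^3\wedge\beta$, we have $\cD=\ker(\omega^1,\omega^2,\omega^3)$. Where $\xi\ne0$, take the coordinates
\[
z_1=(\xi e^{2v})^{1/3},\quad z_2=yz_1,\quad z_3=\tfrac14z_1^2e^{-2v},\quad z_4=\tfrac14(u+\xi),\quad z_5=yz_4-\tfrac14x .
\]
On $\cD$ we have $dz_3=z_1^2dy$, $dz_4=z_1^3dy$ and $dz_5=y\,dz_4$. So $\cD$ is defined by
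\[
dz_3=z_1dz_2-z_2dz_1,\qquad dz_4=z_1dz_3,\qquad dz_5=z_2dz_3 .
\]
It is spanned by $\partial_1-z_2\Xi$ and $\partial_2+z_1\Xi$, where $\Xi=\partial_3+z_1\partial_4+z_2\partial_5$. Their bracket is $2\partial_3+3z_1\partial_4+3z_2\partial_5$, and the next brackets are the central fields $3\partial_4$ and $3\partial_5$. This frame spans a copy of $\fg_-$, so $\cD$ is locally the flat model. (This is the known flatness of the Monge equation $z'=(x'')^{2/3}$, see e.g.\ \cite[\S5]{Kru2011}.)

The six vector fields
\begin{gather*}
\partial_x,\qquad\partial_y,\qquad y\partial_x+\partial_u,\qquad y\partial_y-u\partial_u-\tfrac12\partial_v,\\
x\partial_x+u\partial_u,\qquad xy\partial_x+y^2\partial_y+(x-uy)\partial_u-y\partial_v
\end{gather*}
are conformal: the Lie derivatives of $\sg$ are $0,0,0,0,\sg,y\sg$. The first four are pointwise independent. The fifth vanishes at the origin and lifts to $x\partial_x+u\partial_u+\xi\partial_\xi$. So the XXO-structure is multiply-transitive near any point over the origin with $\xi\neq0$.

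At the origin, the linearization of the fifth field has eigenvalues $1$ and $0$, and its eigenspaces are the SD planes $\xi=\infty$ and $\xi=0$. It is thus the sum of $\frac12\mathrm{id}$ and an element of $\fsl_2^+$ with eigenvalues $\pm\frac12$. On Weyl tensors, viewed as $(1,3)$-tensors, $\frac12\mathrm{id}$ acts by $-1$. Hence $\cW^-=0$, and $\cW^+$ has weight $1$ among the weights $2,1,0,-1,-2$ of binary quartics. The type is therefore $\mathsf{III.O}$.

This type does not occur above, so $\mathsf{M6N}$ is the model in Theorem \ref{T:abstract}(4). In particular, the six fields span its symmetry algebra. They project isomorphically onto the projective vector fields of the $(x,y)$-plane that preserve the pencil of lines $y=\mathrm{const}$. By projective duality, this algebra is $\mathfrak{aff}(2)$.

\subsection{Proof of Theorem \ref{T:main}}

We have shown that the admissible models yield exactly the entries of Table \ref{F:main}, with the stated Petrov types and symmetry algebras. These two invariants distinguish all entries except the members of $\mathsf{M7}$.

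Suppose that two members of $\mathsf{M7}$ are locally conformally equivalent. We may assume that the equivalence preserves orientation. This is automatic if $\rho=0$. If $\rho\ne0$, we can compose with the orientation-reversing homothety $(u,\bar w,\bar s,\bar t)\mapsto(-u,-8\rho\bar w,\rho\bar t,8\bar s)$ of \eqref{E:Brinkmann}.

The element $L=\sF$ acts nilpotently on $\ff/\fk$ and moves the plane $\fg_{-1}$. So its flow on the twistor circle has a single fixed point, which must be the root of $\cW^+$, and is transitive on the complement. After composing with local symmetries, the lifted equivalence therefore matches the base points of the two models. The models are then $P$-conjugate, and by Theorem \ref{T:abstract}(3) they have the same $(r,\epsilon)$.\qed

\end{document}
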